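# The Optimal Constant Gap for Uplink Multicell Processing with Limited Backhaul

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies a Gaussian uplink in which $K$ users reach a central processor through $L$ base-stations with rate-limited backhaul links. For all $K,L\ge2$, it determines the worst-case gap between the cut-set bound and the sum capacity. The gap is $\frac12\log\prod_k(1+n_k)$, where $n_1,\dots,n_K$ divide $L$ into integers as evenly as possible. In particular, it is $L/2$ bits when $K\ge L$, and $\frac K2\log(1+L/K)$ bits when $K$ divides $L$. Successive Wyner-Ziv compression attains this gap, and a new converse shows that no coding scheme does better. The converse also applies to the soft-handoff Wyner model. When the interference is far above the noise and far below the signal, and each backhaul rate is at least $\frac12\log\mathsf{SNR}$, per-base-station successive interference cancellation (SIC) is shown to have a vanishing gap to the sum capacity. For the symmetric Wyner model in this interference regime, the per-cell sum capacity is found asymptotically at every backhaul rate.

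## I. Introduction

In uplink multicell processing, the base-stations describe their received signals to a central processor over digital links, and the processor decodes all users. The capacity of this network is unknown, so coding schemes are usually judged by their distance from the cut-set bound. Zhou and Yu [1] proved that per-base-station SIC comes within $L-\frac12$ bits of this bound for an $L$-cell soft-handoff Wyner model with weak interference.

Such a result does not say whether the gap belongs to the scheme or to the outer bound. A base-station that knows the codebooks might decode a message, or a lattice combination of messages, and avoid the quantization loss altogether. This paper gives a converse that accounts for all such strategies, together with schemes that meet it.

### A. Related Work

Compress-and-forward for this network was analyzed by Sanderovich et al. [2], and constant-gap results were developed in [1], [3], [4]. The best general sum-rate guarantee known to us is that of Ganguly, Hong and Kim [5, Theorem 1]. Its gap is

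$$
\frac L2\quad\text{if }L<2K,\qquad\qquad \frac L2H_2(K/L)\quad\text{if }L\ge2K, \tag{1}
$$

where $H_2$ is the binary entropy function. The benefit of quantizing above the noise level was observed earlier in [6], [7]. Polymatroid methods for this network appear in [4], [5].

Compress-and-forward is optimal when the base-stations are oblivious to the codebooks [8]. Much less is known without that restriction. Wu and Özgür [9] exhibited a gap of $0.0535$ bit to the cut-set bound in the primitive relay channel. With the argument of Courtade and Özgür [10], this shows that a gap linear in the network size is unavoidable. Stronger converses for one user and two receivers are given in [11]–[13]. To our knowledge, no earlier converse matches a constant in (1).

The converse here uses the conditional entropy of a relay message given the inputs, as in [9], [11], and it rests on Courtade's strong entropy power inequality [14]. Its picture of signal levels comes from the deterministic model of [15]. The lattice scheme in Section VI builds on compute-and-forward [16], structured superposition [17], and the averaging argument of [18].

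### B. Main Results

Define

$$
\Gamma(K,L)=\frac12\log\max\Big\{\prod_{k=1}^K(1+n_k):\ n_k\in\mathbb Z_{\ge0},\ \sum_kn_k=L\Big\}. \tag{2}
$$

The maximum is attained when the $n_k$ differ by at most one.

This paper first shows that the cut-set bound can be achieved to within $\Gamma(K,L)$ bits in every network (Theorem 1). This is strictly smaller than (1) whenever $K<L$. For example, when $L=2K$ the gap falls from $K$ to $\frac K2\log 3\approx0.79K$.

The paper then proves that $\Gamma(K,L)$ is the smallest possible constant for all $K,L\ge2$ (Theorem 2). The reason is that a base-station can remove its noise only if each interfering user leaves part of its signal space unused. In suitable networks, this costs at least as much rate as it saves.

Finally, the paper returns to the Wyner model of [1]. It identifies a regime in which the gap of per-base-station SIC to the sum capacity tends to zero, while the cut-set bound can remain $(L-1)/2$ bits too large (Theorem 3).

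### C. Organization of the Paper

Section II gives the model, and Section III the achievability result. Section IV develops the outer bound. Section V applies it to general networks, and Section VI to the Wyner model. Section VII concludes.

## II. Channel Model

Base-station $i\in\mathcal L=\{1,\dots,L\}$ receives

$$
Y_i=\sum_{k=1}^Kh_{ki}X_k+Z_i .
$$

The gains are real and known to all nodes. The noises are independent $\mathcal N(0,1)$, and each user has unit average power. Logarithms are to base two.

In a code of length $N$, the users encode independent uniform messages. Base-station $i$ sends an arbitrary function $W_i\in\{1,\dots,2^{NC_i}\}$ of its received block. The processor decodes all messages from $W=(W_1,\dots,W_L)$. Let $C_{\rm sum}$ be the sum capacity under vanishing average error probability.

Write $\mathbf h_i=(h_{1i},\dots,h_{Ki})^T$ and $C(T)=\sum_{i\in T}C_i$. The cut-set bound for independent users is

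$$
C_{\rm sum}\le R_{\rm cut}=\min_{T\subseteq\mathcal L}\{f(T)+C(T^c)\},\qquad
f(T)=\frac12\log\det\Big(\mathbf I+\sum_{i\in T}\mathbf h_i\mathbf h_i^T\Big).
$$

The worst-case gap is

$$
\Delta(K,L)=\sup\,(R_{\rm cut}-C_{\rm sum}),
$$

where the supremum is over all gains and backhaul capacities.

## III. Successive Wyner-Ziv Compression

We use the following standard scheme [1, Section III-C], [3]. The inputs are independent standard Gaussians, and $\hat Y_i=Y_i+e_i$ with independent $e_i\sim\mathcal N(0,q_i)$. The processor recovers the descriptions in some order and then decodes the users. For the order $1,\dots,m$, the sum rate $I(X;\hat Y_1,\dots,\hat Y_m)$ is achievable with backhaul rates $I(Y_i;\hat Y_i\mid\hat Y_1,\dots,\hat Y_{i-1})$.

**Theorem 1.** *For all gains and backhaul capacities, time-sharing among such schemes achieves a sum rate of at least $R_{\rm cut}-\Gamma(K,L)$.*

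The proof compares the precision matrices of $X$ given the unquantized and the quantized observations. For $\lambda\in\mathbb R_{>0}^K$, let

$$
V_m(\lambda)=\max\Big\{\prod_k(\lambda_k+n_k):\ n_k\in\mathbb Z_{\ge0},\ \sum_kn_k=m\Big\}.
$$

**Lemma 1.** *Let $\mathbf A,\mathbf B$ be positive definite $K\times K$ matrices, and let $\mathbf h\ne0$. Set*

$$
s=\mathbf h^T\mathbf A^{-1}\mathbf h,\qquad \hat s=\mathbf h^T\mathbf B^{-1}\mathbf h,\qquad \rho=1+\frac{1+\hat s}{s},
$$

*and let $\mathbf A'=\mathbf A+\mathbf h\mathbf h^T$ and $\mathbf B'=\mathbf B+\mathbf h\mathbf h^T/\rho$. If $\lambda$ and $\lambda'$ are the eigenvalues of $\mathbf B^{-1}\mathbf A$ and $\mathbf B'^{-1}\mathbf A'$, then $V_m(\lambda')\le V_{m+1}(\lambda)$ for all $m\ge0$.*

*Proof.* Order both lists decreasingly. The determinant formula for rank-one updates gives

$$
\frac{\prod_k\lambda'_k}{\prod_k\lambda_k}=\frac{1+s}{1+\hat s/\rho}=\frac{\rho}{\rho-1}. \tag{3}
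$$

The quotient $x^T\mathbf A'x/x^T\mathbf B'x$ lies between $x^T\mathbf Ax/x^T\mathbf Bx$ and $\rho$. The two quotients agree on $\mathbf h^\perp$. By the Courant-Fischer theorem,

$$
\min(\lambda_k,\rho)\le\lambda'_k\le\max(\lambda_k,\rho),\qquad \lambda'_{k+1}\le\lambda_k. \tag{4}
$$

Since $\mathbf B^{-1}\succeq\lambda_K\mathbf A^{-1}$, we have $\lambda_K\le\hat s/s<\rho$. Let $j$ be the first index with $\lambda_j\le\rho$. Define $\mu_j=\lambda'_j(1-1/\rho)$, and $\mu_k=\lambda'_k$ for $k\ne j$. By (4), $\lambda'_j-\mu_j=\lambda'_j/\rho\le1$. Hence $V_m(\lambda')\le V_{m+1}(\mu)$.

By (3), $\mu$ and $\lambda$ have the same product. We claim that any $k$ entries of $\mu$ have product at most $\lambda_1\cdots\lambda_k$. By (4), the entries other than $\mu_j$, taken in order, are at most $\lambda_1,\dots,\lambda_{K-1}$. This settles every selection that omits $\mu_j$. It also settles selections that contain $\mu_j$ when $k<j$, because then $\mu_j\le\rho<\lambda_k$. If a selection contains $\mu_j$ and $k\ge j$, its product is at most

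$$
\mu_1\cdots\mu_k=\frac{\lambda_1\cdots\lambda_K}{\lambda'_{k+1}\cdots\lambda'_K}\le\lambda_1\cdots\lambda_k,
$$

since $\lambda'_l\ge\lambda_l$ for $l>j$.

Thus $\log\mu$ is majorized by $\log\lambda$. The function $\log V_{m+1}$ is symmetric and convex in the logarithms of its arguments, and is therefore Schur-convex. It follows that $V_{m+1}(\mu)\le V_{m+1}(\lambda)$. ∎

*Proof of Theorem 1.* The function $f$ is monotone and submodular, with $f(\emptyset)=0$. Let

$$
\mathcal P=\Big\{x\ge0:\ \sum_{i\in T}x_i\le f(T)\ \text{for all }T\Big\}.
$$

We use two facts due to Edmonds [19]. First, some $x\in\mathcal P$ satisfies $x_i\le C_i$ for all $i$ and $\sum_ix_i=R_{\rm cut}$. Second, after relabeling, each vertex of $\mathcal P$ has the form

$$
x_i=f(\{1,\dots,i\})-f(\{1,\dots,i-1\})\quad(i\le m),\qquad x_i=0\quad(i>m).
$$

By time-sharing, it suffices to achieve $f(\{1,\dots,m\})-\Gamma(K,L)$ when the backhaul rates form such a vertex. Base-stations with $\mathbf h_i=0$ may be discarded.

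Start from $\mathbf A_0=\mathbf B_0=\mathbf I$. At step $i$, set

$$
s_i=\mathbf h_i^T\mathbf A_{i-1}^{-1}\mathbf h_i,\qquad
\hat s_i=\mathbf h_i^T\mathbf B_{i-1}^{-1}\mathbf h_i,\qquad
q_i=\frac{1+\hat s_i}{s_i},
$$

$$
\mathbf A_i=\mathbf A_{i-1}+\mathbf h_i\mathbf h_i^T,\qquad
\mathbf B_i=\mathbf B_{i-1}+\frac{\mathbf h_i\mathbf h_i^T}{1+q_i}.
$$

The variance of $Y_i$ given the earlier descriptions is $1+\hat s_i$. The backhaul rate used is therefore

$$
\frac12\log\Big(1+\frac{1+\hat s_i}{q_i}\Big)=\frac12\log(1+s_i)=x_i .
$$

The sum rate is $\frac12\log\det\mathbf B_m$, while $f(\{1,\dots,m\})=\frac12\log\det\mathbf A_m$. Applying Lemma 1 a total of $m$ times gives

$$
\det(\mathbf B_m^{-1}\mathbf A_m)\le V_m(1,\dots,1)\le2^{2\Gamma(K,L)}. \qquad ∎
$$

## IV. An Outer Bound for Arbitrary Base-Station Processing

Fix any code. From now on, $X_k,Y_i,Z_i$ denote blocks of length $N$, and **all entropies and mutual informations are divided by $N$**. We write $X$ for all the inputs and $X_{-k}$ for all except $X_k$. By Fano's inequality, a bound on $I(X;W)$ that holds for every code is a bound on $C_{\rm sum}$.

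Let $U_k(\gamma)=\sqrt\gamma X_k+\tilde Z$, where $\tilde Z$ is fresh standard Gaussian noise. Define

$$
a_i=H(W_i\mid X),\qquad D_k(\gamma)=\tfrac12\log(1+\gamma)-I(X_k;U_k(\gamma)).
$$

Here $a_i$ is the backhaul rate that base-station $i$ spends on noise. The quantity $D_k(\gamma)$ is the amount by which user $k$ falls short of a Gaussian input at SNR $\gamma$.

We repeatedly use the following standard fact. If $A_1,\dots,A_m,G$ are conditionally independent given $X$, then

$$
I(X;A_1,\dots,A_m\mid G)\le\sum_jI(X;A_j\mid G). \tag{5}
$$

**Lemma 2.** *Each $D_k$ is nondecreasing, with $D_k(0)=0$. For every $T\subseteq\mathcal L$,*

$$
I(X;W)\le I(X;W_T)+\sum_{i\notin T}(C_i-a_i). \tag{6}
$$

*If $G=(U_1(\gamma_1),\dots,U_K(\gamma_K))$ with all $\gamma_k\ge0$, then*

$$
I(X;Y_i\mid G)\le\frac12\log\Big(1+\sum_k\frac{h_{ki}^2}{1+\gamma_k}\Big). \tag{7}
$$

*Proof.* The $W_i$ are independent given $X$, so

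$$
I(X;W_{T^c}\mid W_T)=H(W_{T^c}\mid W_T)-\sum_{i\notin T}a_i .
$$

This proves (6).

The errors $X_k-\mathbb E[X_k\mid U_k(\gamma_k)]$ are independent and have zero mean. Comparison with the linear estimator bounds their powers by $1/(1+\gamma_k)$. The Gaussian maximum-entropy bound then gives (7).

For $\gamma<\gamma'$, observing $U_k(\gamma')$ is equivalent to making independent observations at SNRs $\gamma$ and $\gamma'-\gamma$. By the same estimate, the second observation adds at most $\frac12\log\frac{1+\gamma'}{1+\gamma}$ to the mutual information. Hence $D_k(\gamma')\ge D_k(\gamma)$. ∎

Courtade's inequality [14, Theorem 2 of the arXiv version] takes the following form in our normalization. Let $V$ have a density and finite second moment. Let $Z''$ be white Gaussian noise of variance $v$, independent of $(V,G)$. If $W_i$ is a function of $Y=V+Z''$, then

$$
2^{2(h(Y|G)-I(V;W_i|G))}\ge2^{2(h(V|G)-I(Y;W_i|G))}+2\pi ev. \tag{8}
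$$

This cannot be applied usefully to a codeword, which has no density. We apply it to the received signal with only a small part of the noise included, and control the resulting entropy through a single user. Define the decreasing function

$$
\beta(x)=-\tfrac12\log(1-2^{-2x}),\qquad x>0.
$$

**Lemma 3.** *Let $G$ be as in Lemma 2, let $0<\tau<1$, and let $k$ be any user with $g=h_{ki}^2>0$. If*

$$
\delta\ge D_k(\gamma_k+g/\tau)-D_k(\gamma_k+g)+\frac12\log\Big(1+\frac{1+\gamma_k}{g}\Big),
$$

*then*

$$
I(X;W_i\mid G)\le I(X;Y_i\mid G)-\beta(a_i+\delta)+\frac12\log\frac1{1-\tau}.
$$

*Proof.* Split $Z_i=Z'+Z''$ into independent parts of variances $\tau$ and $1-\tau$. Let $V=Y_i-Z''$. Since $Z''$ is independent of $(G,X_{-k})$,

$$
\begin{aligned}
h(Y_i|G)-h(V|G)&=I(Z'';Y_i\mid G)\le I(Z'';Y_i\mid G,X_{-k})\\
&=h(h_{ki}X_k+Z_i\mid U_k(\gamma_k))-h(h_{ki}X_k+Z'\mid U_k(\gamma_k))\\
&=I(X_k;U_k(\gamma_k+g))-I(X_k;U_k(\gamma_k+g/\tau))+\tfrac12\log\tfrac1\tau\\
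&=D_k(\gamma_k+g/\tau)-D_k(\gamma_k+g)+\tfrac12\log\frac{1+\gamma_k+g}{\tau(1+\gamma_k)+g}\\
&\le\delta .
\end{aligned}
$$

The Markov chain $(X,G)\to V\to Y_i\to W_i$ gives $I(V;W_i|G)\ge I(X;W_i|G)$. It also gives

$$
I(Y_i;W_i|G)-I(V;W_i|G)=H(W_i\mid V,G,X)\le a_i .
$$

Divide (8) by its left side, and use $h(Y_i|G)=I(X;Y_i|G)+\frac12\log2\pi e$. We obtain

$$
1\ge2^{-2(a_i+\delta)}+(1-\tau)\,2^{-2(I(X;Y_i|G)-I(X;W_i|G))},
$$

which rearranges to the claim. ∎

Lemma 3 says that a base-station loses information unless it spends backhaul on noise, or *every* user it hears has an increase in $D_k$ near the SNR at which it is heard.

To balance these costs, we use

$$
wx+(1-w)\beta(x)\ge\tfrac12H_2(w),\qquad 0\le w\le1. \tag{9}
$$

This follows by maximizing $p^w(1-p)^{1-w}$ over $p=2^{-2x}$. Taking $w=t/(t+1)$ gives

$$
tx+\beta(x)\ge\tfrac12\varphi(t),\qquad \varphi(t)=(t+1)\log(t+1)-t\log t, \tag{10}
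$$

for $t\ge0$, with $\varphi(0)=0$.

## V. Optimality of the Gap

**Theorem 2.** *For all $K,L\ge2$,*

$$
\Delta(K,L)=\Gamma(K,L).
$$

*For a single user, $\frac12\log\frac{L+1}2\le\Delta(1,L)\le\frac12\log(L+1)$.*

The upper bounds follow from Theorem 1. For the lower bounds, we construct networks with a parameter $M\to\infty$ and apply Lemma 3 with $\tau=1/M$. Every $o(1)$ term below is uniform over codes and block lengths.

Each network will satisfy $f(T)\ge C(T)-o(1)$ for all $T$, so that $R_{\rm cut}\ge C(\mathcal L)-o(1)$. It then suffices to bound $\ell=C(\mathcal L)-I(X;W)$ from below. By (6),

$$
\ell\ge\sum_{i\notin T}a_i+C(T)-I(X;W_T). \tag{11}
$$

### A. The Basic Construction

Surplus users can be given zero gains, so assume $2\le K\le L$. Let $r=\lfloor L/K\rfloor$. Divide the base-stations into $K$ groups of sizes $n_k\in\{r,r+1\}$. Besides its number $i\in\mathcal L$, each base-station has a label $(k,t)$, where $k$ is its group and $1\le t\le n_k$.

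Put

$$
E=2L+2,\qquad \theta=M^{L+1},\qquad c=\frac E2\log M.
$$

For $i=(k,t)$, choose positive gains and a backhaul rate by

$$
h_{ki}^2=M^{tE},\qquad h_{li}^2=M^i\quad(l\ne k),\qquad C_i=c .
$$

**The cut-set bound.** By the Cauchy-Binet formula, $2^{2f(T)}$ is at least the square of any minor of the gain matrix of $T$. From each group that meets $T$, take the base-station in $T$ with the largest $t$, together with that group's user. The diagonal term dominates this minor. Hence $f(T)\ge|T|c-o(1)$.

**One base-station.** For $i=(k,t)$ and $l\ne k$, define

$$
d_{il}=D_l(M^{i+1})-D_l(M^i),\qquad
\delta_i=\min_{l\ne k}d_{il}+\tfrac12\log(1+1/M),\qquad
b_i=\beta(a_i+\delta_i).
$$

The intervals $[M^i,M^{i+1}]$ have disjoint interiors. Thus, for each user $l$,

$$
\sum_{i\text{ outside group }l}d_{il}\le D_l(\theta). \tag{12}
$$

Let $\gamma=h_{ki}^2/\theta$, which is at least $\theta$. Apply Lemma 3 with $G=U_k(\gamma)$ and the interferer that minimizes $d_{il}$. Together with (7), this gives

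$$
\begin{aligned}
I(X;U_k(\gamma),W_i)
&\le\tfrac12\log(1+\gamma)-D_k(\gamma)+\tfrac12\log(1+\theta+KM^L)-b_i+o(1)\\
&=\tfrac12\log h_{ki}^2-D_k(\gamma)-b_i+o(1).
\end{aligned} \tag{13}
$$

**A random cut.** Let $\xi$ be uniform on $[0,1)$. Set

$$
t_k=\lfloor(n_k+1)\xi\rfloor,\qquad T=\{(k,t):t\le t_k\}.
$$

Each $t_k$ is uniform on $\{0,\dots,n_k\}$. If some $t_k\ge2$, then $\xi\ge2/(r+2)\ge1/(r+1)$, so every group meets $T$.

For each group with $t_k\ge1$, call $(k,t_k)$ its *top* base-station. Let $G$ collect the observations $U_k(\gamma)$ used in (13) for the top base-stations.

If $T$ contains a base-station $j$ that is not on top, then $G$ includes an observation of every user. The SNR of each observation exceeds that user's SNR at $j$ by a factor of at least $M$. Hence $I(X;Y_j\mid G)=o(1)$ by (7). By (5), $I(X;W_T)$ is therefore at most the sum of (13) over the top base-stations, plus $o(1)$. This yields

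$$
C(T)-I(X;W_T)\ge\sum_{k:\,t_k\ge1}\big[D_k(\theta)+b_{(k,t_k)}\big]-o(1). \tag{14}
$$

Substitute (14) into (11) and average over $\xi$:

$$
\ell\ge\sum_{i=(k,t)}\frac{ta_i+b_i}{n_k+1}+\sum_l\frac{n_l}{n_l+1}D_l(\theta)-o(1). \tag{15}
$$

Suppose that $K\ge3$, or that $K=2$ and $L$ is even. Then, for every $k$,

$$
\sum_{l\ne k}\frac{n_l}{n_l+1}\ge\frac{n_k}{n_k+1}.
$$

Indeed, for $K\ge3$ the left side is at least one, and in the other case $n_1=n_2$. By (12), the second sum in (15) is at least $\sum_{i=(k,t)}t\delta_i/(n_k+1)-o(1)$. Using (10) and telescoping,

$$
\begin{aligned}
\ell&\ge\sum_{i=(k,t)}\frac{t(a_i+\delta_i)+\beta(a_i+\delta_i)}{n_k+1}-o(1)\\
&\ge\sum_k\frac{\sum_{t=1}^{n_k}\varphi(t)}{2(n_k+1)}-o(1)
=\frac12\sum_k\log(n_k+1)-o(1).
\end{aligned} \tag{16}
$$

The last sum is $\Gamma(K,L)$, which proves the theorem in these cases.

### B. Two Users and an Odd Number of Base-Stations

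Let $n_1=r$, $n_2=r+1$, and $z=(2,1)$. Make three changes to the basic construction:

- User 1 has SNR $M^{(t+2)E}$ at base-station $(1,t)$.
- User 1 has SNR $M^{2E}$ at $z$.
- The backhaul rates of $z$ and $(1,1)$ are $2c$.

We first check that $f(T)\ge C(T)-o(1)$. If $T$ meets both groups, the minor used above gives $f(T)\ge(|T|+2)c-o(1)$. The same holds if $T$ contains $z$ and another member of group 2, by using $z$ and the member with the largest $t$. In all other nonempty cases, the largest single gain suffices.

Bound (13) still holds for $i\ne z$, and (12) holds with $z$ omitted. For $z$, define

$$
d_z=D_2(M^{E+1})-D_2(M^E),\qquad
\delta_z=d_z+\tfrac12\log(1+1/M),\qquad
b_z=\beta(a_z+\delta_z).
$$

Lemma 3, applied with user 2, gives for every $\gamma$

$$
I(X;W_z\mid U_1(\gamma))\le I(X;Y_z\mid U_1(\gamma))-b_z+o(1). \tag{17}
$$

Use the same random cut. A nonempty cut falls into one of three cases.

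*Case 1: $(t_1,t_2)=(0,1)$.* Reveal $U_1(\theta)$. By (7) and (17),

$$
I(X;W_T)\le2c-D_1(\theta)-b_z+o(1).
$$

*Case 2: $(t_1,t_2)=(1,1)$.* Reveal $U_1=U_1(M^{3E}/\theta)$. By (7),

$$
I(X;Y_z\mid U_1)\le I(X_2;U_2(\theta))+I(X;Y_z\mid U_1,U_2(\theta))\le c-D_2(\theta)+o(1).
$$

Combining this with (5), (13) and (17) gives

$$
I(X;W_T)\le4c-D_1(\theta)-D_2(\theta)-b_{(1,1)}-b_z+o(1).
$$

*Case 3: $t_1\ge1$ and $t_2\ge2$.* The proof of (14) applies unchanged, with $z$ among the base-stations that are not on top. User 2 is now observed at an SNR of at least $M^{2E}/\theta\ge M^{E+1}$. Thus $D_2(\theta)$ in (14) can be replaced by $D_2(\theta)+d_z$.

Averaging (11) gives (15) with its second sum replaced by

$$
\frac{r+1}{r+2}D_1(\theta)+\frac r{r+1}D_2(\theta)+\frac r{r+2}d_z .
$$

Up to $o(1)$, these three terms dominate the sum of $t\delta_i/(n_k+1)$ over, respectively, group 2 without $z$, group 1, and $z$. Hence (16) holds here too.

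### C. One User

Let base-station $t$ have SNR $M^{3t}$ and backhaul rate $c=\frac32\log M$. Then $f(T)\ge C(T)$ for all $T$. Put

$$
\gamma_t=M^{3t-1},\qquad
\delta_t=D_1(\gamma_{t+1})-D_1(\gamma_t)+\tfrac12\log(1+2/M).
$$

For $T=\{1,\dots,t\}$, reveal $U_1(\gamma_t)$. By (7), the first $t-1$ base-stations then contribute $o(1)$. Lemma 3 applies to base-station $t$ with $\delta=\delta_t$, so

$$
I(X;W_T)\le tc-\sum_{j<t}\delta_j-\beta(a_t+\delta_t)+o(1).
$$

Average (11) over $t=0,\dots,L$ and use (10):

$$
\begin{aligned}
\ell&\ge\frac1{L+1}\sum_{t=1}^L\big[ta_t+(L-t)\delta_t+\beta(a_t+\delta_t)\big]-o(1)\\
&\ge\frac{\sum_{t=0}^L\varphi(\min\{t,L-t\})}{2(L+1)}-o(1).
\end{aligned}
$$

The numerator telescopes to $p\log p+p'\log p'$, where $p=\lceil(L+1)/2\rceil$ and $p'=\lfloor(L+1)/2\rfloor$. By convexity, it is at least $(L+1)\log\frac{L+1}2$. This completes the proof of Theorem 2. ∎

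## VI. Asymptotic Optimality of Per-Base-Station SIC in the Wyner Model

In the soft-handoff model of [1], with $L\ge2$,

$$
Y_i=\sqrt{S_i}X_i+\sqrt{J_{i+1}}X_{i+1}+Z_i,\qquad J_{L+1}=0 .
$$

Here $S_i=\mathsf{SNR}_i$ and $J_i=\mathsf{INR}_{i,i-1}$. Per-base-station SIC, with local decoding at the last base-station, achieves [1, Section IV]

$$
R_{\rm SIC}=\sum_{i<L}\frac12\log\frac{1+S_i}{1+2^{-2C_i}S_i}+\min\Big\{C_L,\frac12\log(1+S_L)\Big\}.
$$

Let $\nu_i=\frac12\log S_i$. Measure the separation between noise, interference and signal by

$$
\sigma=\min_{2\le i\le L}\min\{J_i,\ S_i/J_i,\ S_{i-1}/J_i\},\qquad \varepsilon=\sigma^{-1/3}.
$$

For example, $\varepsilon\to0$ when $\mathsf{INR}=\mathsf{SNR}^\eta$ for any fixed $0<\eta<1$ and $\mathsf{SNR}\to\infty$. All $O(\cdot)$ constants in this section are absolute.

**Theorem 3.** *Suppose that $\sigma\ge8$.*

*(a) If $C_i\ge\nu_i$ for every $i$, then $0\le C_{\rm sum}-R_{\rm SIC}\le O(L\varepsilon)$.*

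*(b) Suppose that $S_i=S$ and $C_i=C$ for all $i$, and $J_i=J$ for $2\le i\le L$. Put $\nu=\frac12\log S$. Then $|C_{\rm sum}-L\psi|\le\frac12+O(L\varepsilon)$, where*

$$
\psi=\begin{cases}
C,& C\le\nu-1,\\[2pt]
\frac12(C+\nu-1),&\nu-1\le C\le\nu,\\[2pt]
-\frac12\log(2^{-2C}+1/S),& C\ge\nu .
\end{cases}
$$

*Proof of the upper bounds.* Let $\gamma_1=0$, and $\gamma_i=2J_i/\varepsilon$ for $i\ge2$. Put $d_i=D_i(\gamma_i)$. For $i<L$, set

$$
\delta_i=d_{i+1}+\tfrac12\log(1+2\varepsilon),\qquad b_i=\beta(a_i+\delta_i),
$$

and set $b_L=0$.

For $i<L$, we apply Lemma 3 to base-station $i$ and user $i+1$, with $\tau=\varepsilon$. The choice $\delta=\delta_i$ is valid both with no side information and with

$$
G_i=\big(U_i(\gamma_i),\,U_{i+1}(\varepsilon J_{i+1})\big).
$$

For $i=L$, we use data processing instead and omit the second component of $G_L$. With no side information, we obtain

$$
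I(X;W_i)\le\nu_i-b_i+O(\varepsilon). \tag{18}
$$

Given $X_{-i}$, only $W_{i-1}$ and $W_i$ depend on $X_i$. Moreover, $Y_{i-1}$ is then a degraded version of $U_i(\gamma_i)$. Consequently,

$$
\begin{aligned}
I(X_i;W\mid X_{-i})
&\le I(X_i;U_i(\gamma_i),W_i\mid X_{-i})\\
&\le I(X_i;U_i(\gamma_i))+I(X;W_i\mid G_i)\\
&\le\tfrac12\log\big(S_i+(1+\gamma_i)(1+1/\varepsilon)\big)-d_i-b_i+O(\varepsilon)\\
&\le\nu_i-d_i-b_i+O(\varepsilon).
\end{aligned} \tag{19}
$$

The third line uses Lemma 3 and (7). The last uses $(1+\gamma_i)(1+1/\varepsilon)\le8\varepsilon S_i$.

Choose weights $w_i\in[0,\frac12]$. Let $T=\{i:w_i\le\xi\}$, with $\xi$ uniform on $[0,1)$. If $\xi<\frac12$, use (5), (6) and (18). If $\xi\ge\frac12$, then $T=\mathcal L$. In that case, use (19) and the bound $I(X;W)\le\sum_iI(X_i;W\mid X_{-i})$, which holds because the users are independent. Averaging gives

$$
I(X;W)\le\sum_i\big[w_i(C_i-a_i)+(1-w_i)(\nu_i-b_i)\big]-\frac12\sum_id_i+O(L\varepsilon).
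$$

Since $w_i\le\frac12$, we have $\frac12d_{i+1}\ge w_i\delta_i-O(\varepsilon)$. By (9),

$$
C_{\rm sum}\le\sum_i\big[w_iC_i+(1-w_i)\nu_i\big]-\frac12\sum_{i<L}H_2(w_i)+O(L\varepsilon). \tag{20}
$$

For (a), take $w_L=0$. For $i<L$, take $w_i=y_i/(1+y_i)$, where $y_i=2^{-2C_i}S_i\le1$. Then (20) becomes

$$
C_{\rm sum}\le\nu_L+\sum_{i<L}\frac12\log\frac{S_i}{1+y_i}+O(L\varepsilon)\le R_{\rm SIC}+O(L\varepsilon).
$$

This proves (a). It also proves (b) for $C\ge\nu$, since then $R_{\rm SIC}\ge L\psi$ and $\nu-\psi\le\frac12$. For $C\le\nu$, the upper bound in (b) follows from $C_{\rm sum}\le LC$ and from (20) with all $w_i=\frac12$. ∎

*Proof of achievability in (b).* We show that backhaul rate $\nu-1$ supports rate $\nu-1-O(\varepsilon)$ for every user. The remaining values of $C\le\nu$ follow by time-sharing, either with silence or with SIC at $C=\nu$.

**Lattices.** Put $\alpha=\sqrt{S/J}$ and $\omega=\sqrt S-\alpha$. Let $\mathcal B(x)\subset\mathbb R^N$ be the centered ball of radius $x\sqrt N$. Fix $\zeta>0$, and let $\mathcal E=\mathcal B(\sqrt{2+\zeta})$.

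Draw a lattice $\Lambda$ of covolume $2^{\zeta N}\mathrm{vol}(\mathcal E)$ from Siegel's measure. By Siegel's mean value theorem [20], the expected number of nonzero lattice points in a measurable set is its volume divided by the covolume. Set

$$
\kappa_0=1,\qquad \kappa_i=\frac{\alpha\kappa_{i-1}}{\lfloor\alpha\kappa_{i-1}\rfloor},\qquad \Lambda_i=\kappa_i\Lambda .
$$

Then $1\le\kappa_i\le\alpha/(\alpha-1)$ and $\alpha\Lambda_{i-1}\subseteq\Lambda_i$. For any random vector $e$ independent of $\Lambda$,

$$
\Pr\{e+\mathcal E\text{ contains a nonzero point of }\Lambda_i\}\le2^{-\zeta N}. \tag{21}
$$

**Codebooks.** For user $i$, draw independent uniform points of $\mathcal B(\omega)$ and $\mathcal B(\alpha)$. Reveal their cosets modulo $\alpha\Lambda_{i-1}$ and $\Lambda_i$, respectively, to all nodes. For each of $2^{NR}$ messages, draw a pair $(u_i,v_i)$ independently and uniformly from the points of these cosets in the two balls.

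User $i$ transmits $X_i=(u_i+v_i)/\sqrt S$, which meets the power constraint. Averaged over the cosets, each pair is uniform on $\mathcal B(\omega)\times\mathcal B(\alpha)$ and independent of $\Lambda$.

Each coset is selected with density proportional to its number of points in the corresponding ball. Hence that number is at least $2^{-\zeta N}$ times the ratio of volume to covolume, except with probability $2^{-\zeta N}$. With high probability, there are thus at least $2^{NR_i^*}$ available pairs, where

$$
R_i^*=\log\omega-\log(\kappa_{i-1}\kappa_i)-\log(2+\zeta)-4\zeta=\nu-1-O(\varepsilon)-O(\zeta).
$$

Choose $R<\min_iR_i^*$. With high probability, no other message is assigned the transmitted pair. Nor does a different pair $(u',v')$ have the same sum. Otherwise $(v_i-v')/\alpha$ would be a nonzero point of $\Lambda_{i-1}$ in $v_i/\alpha+\mathcal E$, an event controlled by (21).

**Decoding.** With $u_{L+1}=v_{L+1}=0$, base-station $i$ receives

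$$
Y_i=\big(u_i+v_i+u_{i+1}/\alpha\big)+\big(v_{i+1}/\alpha+Z_i\big).
$$

The first term lies in a known coset of $\Lambda_i$. The second is independent of $\Lambda$ and lies in $\mathcal E$ with probability tending to one. By (21), the base-station recovers the first term. It forwards a random bin index of that term at rate $\nu-1>R$.

The processor decodes the users in the order $L,\dots,1$. Once $u_{i+1}$ is known, each message of user $i$ determines one candidate lattice point. With high probability, only the transmitted message gives the correct point. Some wrong candidate shares its bin with probability at most $2^{-N(\nu-1-R)}$.

The average error probability therefore vanishes, so a deterministic code exists. Letting $\zeta\to0$ completes the proof. ∎

Part (b) shows that the threshold $C=\frac12\log S$ in part (a) is asymptotically sharp for long arrays. Below it, lattice decoding improves on per-base-station SIC with Gaussian quantization.

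Now take $C_i=\nu_i$ for all $i$. The principal minors of the gain matrix are triangular, so $f(T)\ge C(T)$ and $R_{\rm cut}=\sum_i\nu_i$. Part (a) gives

$$
R_{\rm cut}-C_{\rm sum}=\frac{L-1}2+O(L\varepsilon).
$$

These channels satisfy the weak-interference condition of [1]. Thus no scheme can replace the constant $L-\frac12$ in that paper's comparison with the cut-set bound by anything below $(L-1)/2$. The constant $L/2$ is achievable with no condition on the gains, by [5] or Theorem 1.

## VII. Conclusion

For at least two users and two base-stations, the worst-case gap between the cut-set bound and the uplink sum capacity is exactly $\Gamma(K,L)$. Successive Wyner-Ziv compression attains it, so knowledge of the codebooks at the base-stations does not improve the worst case. In the Wyner model with well-separated signal, interference and noise levels, per-base-station SIC approaches the sum capacity once each backhaul rate reaches $\frac12\log\mathsf{SNR}$.

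Two constants are determined here only to within half a bit in total: the worst-case gap for one user, and the worst-case gap within the linear Wyner model. Theorem 3 does not give a vanishing gap when the interference is comparable to the signal or to the noise.

## References

[1] L. Zhou and W. Yu, "Uplink multicell processing with limited backhaul via per-base-station successive interference cancellation," *IEEE J. Sel. Areas Commun.*, 2013; arXiv:1208.3024.

[2] A. Sanderovich, O. Somekh, H. V. Poor, and S. Shamai, "Uplink macro diversity of limited backhaul cellular network," *IEEE Trans. Inf. Theory*, 2009; arXiv:0805.4620.

[3] Y. Zhou and W. Yu, "Optimized backhaul compression for uplink cloud radio access network," *IEEE J. Sel. Areas Commun.*, 2014; arXiv:1304.7509.

[4] Y. Zhou, Y. Xu, W. Yu, and J. Chen, "On the optimal fronthaul compression and decoding strategies for uplink cloud radio access networks," *IEEE Trans. Inf. Theory*, 2016; arXiv:1608.05768.

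[5] S. Ganguly, S.-E. Hong, and Y.-H. Kim, "On the capacity regions of cloud radio access networks with limited orthogonal fronthaul," arXiv:1912.04483.

[6] B. Chern and A. Özgür, "Achieving the capacity of the $N$-relay Gaussian diamond network within $\log N$ bits," arXiv:1207.5660.

[7] R. Kolte, A. Özgür, and A. El Gamal, "Capacity approximations for Gaussian relay networks," *IEEE Trans. Inf. Theory*, 2015.

[8] I. Estella Aguerri, A. Zaidi, G. Caire, and S. Shamai, "On the capacity of cloud radio access networks with oblivious relaying," *IEEE Trans. Inf. Theory*, 2019.

[9] X. Wu and A. Özgür, "Cut-set bound is loose for Gaussian relay networks," *IEEE Trans. Inf. Theory*, 2018; arXiv:1606.01374.

[10] T. A. Courtade and A. Özgür, "Approximate capacity of Gaussian relay networks: Is a sublinear gap to the cutset bound plausible?" *Proc. IEEE ISIT*, 2015.

[11] X. Wu, A. Özgür, M. Peleg, and S. Shamai, "New upper bounds on the capacity of primitive diamond relay channels," *Proc. IEEE ITW*, 2019.

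[12] A. El Gamal, A. Gohari, and C. Nair, "A strengthened cutset upper bound on the capacity of the relay channel and applications," *IEEE Trans. Inf. Theory*, 2022.

[13] D. Gündüz, Y. Liu, and Y. Liu, "An improved upper bound on the capacity of the primitive diamond relay channel," arXiv:2610.12034.

[14] T. A. Courtade, "A strong entropy power inequality," *IEEE Trans. Inf. Theory*, 2018; preprint "Strengthening the entropy power inequality," arXiv:1602.03033.

[15] A. S. Avestimehr, S. N. Diggavi, and D. N. C. Tse, "Wireless network information flow: A deterministic approach," *IEEE Trans. Inf. Theory*, 2011.

[16] B. Nazer and M. Gastpar, "Compute-and-forward: Harnessing interference through structured codes," *IEEE Trans. Inf. Theory*, 2011.

[17] B. Nazer, A. Sanderovich, M. Gastpar, and S. Shamai, "Structured superposition for backhaul constrained cellular uplink," *Proc. IEEE ISIT*, 2009.

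[18] H.-A. Loeliger, "Averaging bounds for lattices and linear codes," *IEEE Trans. Inf. Theory*, 1997.

[19] J. Edmonds, "Submodular functions, matroids, and certain polyhedra," in *Combinatorial Structures and Their Applications*, 1970.

[20] C. L. Siegel, "A mean value theorem in geometry of numbers," *Ann. of Math.*, 1945.
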